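\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{Rm}{Remark}[section]
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\newtheorem*{TD}{Theorem D}
\newtheorem*{keylemma}{Key Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\m}{\mathbf m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diam}{\operatorname{diam}}

\title[Differential transcendence and renormalization]{Differential transcendence on the full renormalization horseshoe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that no map in the full renormalization horseshoe for unimodal or multimodal maps satisfies an algebraic differential equation. In particular, the Feigenbaum function is differentially transcendental. The same holds for complex polynomial-like fixed points of renormalization, and for the periodic points of the renormalization of critical circle maps. As a by-product, we extend Ritt's theorem on Poincar\'e functions to polynomial-like maps.
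\end{abstract}
\maketitle

\section{Introduction}
The universal features of one-dimensional dynamics are governed by a few analytic functions. The first of them is the Feigenbaum function \cite{Fe}, the fixed point of period doubling:
\[
g(g(\lambda z))=\lambda g(z),\qquad g(0)=1,\quad \lambda=-0.3995\ldots
\]
Lanford \cite{La} proved that it exists, and Sullivan \cite{Su}, McMullen \cite{Mc2} and Lyubich \cite{Ly2} explained its role. It is one point of a large invariant set of the renormalization operator $\mathcal R$, the full renormalization horseshoe. This set was constructed for unimodal maps of any even degree by Avila and Lyubich \cite{AL}, and for multimodal maps of type $\bf N$ by Wang \cite{Wa}. Critical circle maps have universal functions of their own \cite{FKS,dFdM,Ya}.

None of these functions is known in closed form, and it is natural to ask whether a closed form can exist. A holomorphic germ $u$ is called \emph{differentially algebraic} if $P(z,u,u',\dots,u^{(s)})=0$ for some non-zero complex polynomial $P$, and \emph{differentially transcendental} otherwise. The elementary, hypergeometric, elliptic, modular and Painlev\'e functions are differentially algebraic, and so are their compositions, inverses and primitives.

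The maximal domain of $g$ was studied in \cite{EL,Mc2,Bu}. Its large boundary rules out linear equations with rational coefficients. It does not rule out nonlinear equations, as the modular function shows. On the other hand, there is a long line of results on the differential transcendence of iterates and of linearizing maps, due to Ritt \cite{Ri}, Boshernitzan--Rubel \cite{BR}, Becker--Bergweiler \cite{BB}, Bergweiler \cite{Be}, Casale \cite{Ca}, Aschenbrenner--Bergweiler \cite{AB} and Di Vizio--Fernandes \cite{DF}. They concern the dynamics of rational or entire maps, and $g$ is neither. To our knowledge the question has been open even for $g$. In this paper we answer it for all combinatorics.

\begin{TA}
The following maps are differentially transcendental:
\begin{enumerate}
\item every map in the full renormalization horseshoe for unimodal maps of any even degree, or for multimodal maps of type $\bf N$;
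\item every polynomial-like map $g$, real or not, with connected filled Julia set $K$, such that $\lambda K\subset K$ and $g^p(\lambda z)=\lambda g(z)$ near $K$ for some $p\ge2$ and $0<|\lambda|<1$.
\end{enumerate}
In particular, the Feigenbaum function satisfies no algebraic differential equation.
\end{TA}

Our starting point is the idea by which Wang \cite{Wa} proved the continuity of $\mathcal R^{-1}$. A map with an infinite renormalization past continues analytically to arbitrarily large scales, and at each scale it is an iterate of a map from a compact family. Wang used this to tell the maps of the horseshoe from polynomials and from other degenerate limits. We use it to tell them from all differentially algebraic functions. An equation is carried along by the continuation, and at large scales compactness allows us to take limits of it. Only the past is needed, and we record it as a \emph{tower} (see section~3 for the definition).

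\begin{TB}
If $(F_n)_{n\ge0}$ is a tower of polynomial-like maps, then $F_0$ is differentially transcendental.
\end{TB}

Two difficulties arise in the proof. The first is that $F_0$ is only a finite iterate of each $F_n$, while we need an equation for all the iterates of a single map. One cannot simply let $n\to\infty$, because for unbounded combinatorics the $F_n$ may accumulate only on Chebyshev maps, whose iterates do satisfy a common equation. We overcome this by a rank argument. The second difficulty is that $F_n$ is merely a germ along its filled Julia set, so the results quoted above do not apply to it. For this purpose we prove the following lemma. We call a polynomial-like map \emph{exceptional} if it is hybrid equivalent to $z^d$ or, up to sign, to a Chebyshev polynomial.

\begin{keylemma}
Let $F$ be a polynomial-like map with connected filled Julia set $K$. Suppose that all the iterates of $F$ satisfy one non-trivial polynomial differential equation whose coefficients are meromorphic near $K$. Then $F$ is exceptional.
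\end{keylemma}

For polynomials and constant coefficients this goes back to \cite{BR}. The Key Lemma yields an extension of Ritt's theorem \cite{Ri} in which the map need not be algebraic.

\begin{TC}
Let $F$ be a non-exceptional polynomial-like map with connected Julia set. Then the Poincar\'e function of $F$ at any repelling periodic point is differentially transcendental.
\end{TC}

The method also applies to the golden mean fixed point of \cite{FKS} and its relatives.

\begin{TD}
Let $(\eta,\xi)$ be a critical commuting pair of odd order in the Epstein class which is periodic under renormalization. Then $\eta$ and $\xi$ are differentially transcendental.
\end{TD}

We do not treat non-integer critical exponents, or circle maps with non-periodic combinatorics.

Several ingredients have predecessors. Families of functions with a common equation were studied in \cite{BR}, and limits of rescaled equations are used in \cite{Be,AB}. The linear equation for infinitesimal symmetries in section~2 is in the spirit of Malgrange's Galois groupoid, which Casale \cite{Ca} computed for rational maps. Towers come from \cite{Mc2}, and the count of univalent inverse branches is a simple case of the one in \cite{Ly1}.

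The paper is arranged as follows. In section~2 we attach a linear differential operator to a family of functions with a common equation, and we prove the Key Lemma and Theorem~C. In section~3 we study towers and prove Theorem~B. Theorem~A is deduced from it in section~4. Critical circle maps are treated in section~5.

\section{Coherent families and their symmetries}
In this section $X$ denotes either $\R$ or a compact connected subset of $\C$ with more than one point. A function is holomorphic or meromorphic \emph{along} $X$ if it is so in some neighborhood of $X$. Since $X$ is connected, the germs of meromorphic functions along $X$ form a field $\MM(X)$. We use without comment the straightening theorem of Douady and Hubbard \cite{DH} and the basic theory of Julia sets \cite{Mi}.

\subsection{Coherent families}
Fix integers $s,D\ge1$. For a holomorphic function $u$, let $\m(u)$ be the vector formed by all the monomials of degree at most $D$ in $u,u',\dots,u^{(s)}$, including $1$. Let $M$ be its length. By the chain rule,
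\[
\m(u\circ\phi)=B_\phi\cdot(\m(u)\circ\phi),
\]
where the entries of the matrix $B_\phi$ are polynomials in $\phi',\dots,\phi^{(s)}$ and $\det B_\phi$ is a power of $\phi'$. For a vector $v$ of meromorphic functions and a non-constant $\phi$, put $\phi^*v=B_\phi\cdot(v\circ\phi)$. Then
\begin{equation}\label{pull}
\phi^*\m(u)=\m(u\circ\phi),\qquad \phi^*(av)=(a\circ\phi)\,\phi^*v,\qquad(\phi\circ\chi)^*=\chi^*\phi^*,
\end{equation}
and $\phi^*$ preserves linear independence over meromorphic functions.

\begin{definition}
A family $\mathcal F$ of functions holomorphic along $X$ is \emph{coherent} if, for some $s$ and $D$, the vectors $\m(u)$, $u\in\mathcal F$, span a proper subspace of $\MM(X)^M$.
\end{definition}

Equivalently, the members of $\mathcal F$ satisfy a common non-trivial polynomial differential equation with coefficients in $\MM(X)$. The dimension of the span is the largest size of a minor which does not vanish identically. So it can be computed near any one point of $X$.

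Let $\DD=\DD(s,D)$ be the class of holomorphic germs $u$ for which the components of $\m(u)$ are linearly dependent over $\C$.

\begin{Lemma}\label{class}
\begin{enumerate}
\item Every differentially algebraic germ belongs to some $\DD(s,D)$.
\item The class $\DD$ is closed under analytic continuation, under composition with affine maps on either side, and under locally uniform limits.
\item Let $\Theta$ be a non-constant germ at $0$ with $\Theta(0)\in X$. If $u\circ\Theta\in\DD$ for every $u\in\mathcal F$, then $\mathcal F$ is coherent.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The field $\C(z,u,u',\dots)$ has finite transcendence degree over $\C$. Hence $u,u',u'',\dots$ are algebraically dependent over $\C$.

(2) The first two claims are clear. For the third, normalize the vectors of coefficients of the relations and pass to a limit.

(3) A germ belongs to $\DD$ if and only if the Wronskian of the components of $\m(u)$ vanishes. This Wronskian is a polynomial in $u$ and its derivatives, with constant coefficients. It is not the zero polynomial, since there are germs outside $\DD$, for instance the Gamma function. Thus, after enlarging $s$ and $D$, one non-zero constant row annihilates $\m(u\circ\Theta)=\Theta^*\m(u)$ for all $u\in\mathcal F$. So the vectors $\m(u)$ cannot include $M$ independent ones.
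\end{proof}

\subsection{The equation for infinitesimal symmetries}
We identify a function $Y$ with the vector field $Y\partial_z$, so that its pullback by $\phi$ is $(Y\circ\phi)/\phi'$. Let $\LL$ be a monic linear differential operator with meromorphic coefficients, and let $\phi$ be non-constant. We denote by $\phi^*\LL$ the monic operator of the same order whose local solutions are the pullbacks of those of $\LL$. Its coefficients are meromorphic, by the chain rule.

\begin{Lemma}\label{operator}
Let $u_1=\id,u_2,\dots,u_r$ be holomorphic along $X$, and suppose that the $\m(u_i)$ form a basis of a proper subspace $E$ of $\MM(X)^M$. Let $\Phi$ be the set of non-constant maps $\phi$, holomorphic along $X$, such that $\phi(X)\subset X$ and $\phi^*E\subset E$. Assume that some $\phi_0\in\Phi$ has a fixed point $p\in X$ with $|\phi_0'(p)|\ne0,1$.

Then there is a monic linear differential operator $\LL$ of positive order, with coefficients in $\MM(X)$, such that $\phi^*\LL=\LL$ for all $\phi\in\Phi$.
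\end{Lemma}
\begin{proof}
Let $\Omega$ be a connected neighborhood of $X$ on which the $u_i$ are holomorphic. Using minors, choose a holomorphic matrix $\Lambda$ on $\Omega$, of generic rank $M-r>0$, with $\Lambda\m(u_i)=0$ for all $i$. For $z\in\Omega$, let $E_z$ be the span of the $\m(u_i)$ over the meromorphic germs at $z$. It is the kernel of $\Lambda$.

Call a biholomorphic germ $\phi$ from $z\in\Omega$ to $y\in\Omega$ a \emph{symmetry} if $\Lambda\m(u_i\circ\phi)=0$ for all $i$. By \eqref{pull} and a dimension count, this means $\phi^*E_y=E_z$. So compositions and inverses of symmetries are symmetries. Each $\phi\in\Phi$ is a symmetry at its non-critical points near $X$.

Let $Y$ be a holomorphic vector field near a point $z\in\Omega$, with local flow $\theta_\tau$. Put
\[
\delta_Yv=\frac{d}{d\tau}\Big|_{\tau=0}\theta_\tau^*v=Yv'+A_Yv,
\]
where the matrix $A_Y$ is linear in $Y',\dots,Y^{(s)}$. Consider the system
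\begin{equation}\label{system}
\Lambda\,\delta_Y\m(u_i)=0,\qquad 1\le i\le r.
\end{equation}
It is a finite system of linear differential equations in $Y$, with coefficients holomorphic on $\Omega$.

\medskip
{\bf Claim 1.} $Y$ solves \eqref{system} if and only if $\theta_\tau$ is a symmetry for all small $\tau$.

\medskip
One direction follows by differentiation. Conversely, we have $\delta_Y(av)=a\,\delta_Yv+Ya'v$, so \eqref{system} gives $\delta_YE_z\subset E_z$. Hence $\Lambda$ annihilates every term of the series
\[
\m(u_i\circ\theta_\tau)=\sum_{k\ge0}\frac{\tau^k}{k!}\,\delta_Y^k\m(u_i).
\]

{\bf Claim 2.} The system \eqref{system} is not trivial.

\medskip
Otherwise Claim~1, applied to $u_1=\id$, gives $\Lambda\m(\theta_1)=0$ near $z$ for every small polynomial field $Y$ of degree at most $s$. The map sending such a $Y$ to the $s$-jet of $\theta_1$ at $z$ has invertible derivative at $Y=0$. So these jets fill an open subset of $\C^{s+1}$. Each row of $\Lambda(z)$ is the list of coefficients of a polynomial vanishing on this open set, and therefore $\Lambda(z)=0$. As $z$ is arbitrary, this is a contradiction.

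\medskip
{\bf Claim 3.} The system \eqref{system} has a non-zero solution near $p$.

\medskip
Let $\kappa$ be a linearizing coordinate for $\phi_0$ at $p$, and put $\sigma_c=\kappa^{-1}(c\kappa)$. Let $\mu$ be the one of $\phi_0'(p)^{\pm1}$ with $|\mu|<1$. Then $\sigma_c$ is a symmetry for $c=\mu,\mu^2,\dots$. The function $\Lambda(z)\m(u_i\circ\sigma_c)(z)$ is holomorphic for $|c|<2$ and $z$ near $p$. It vanishes for a sequence of values of $c$ tending to $0$, so it vanishes identically. The maps $\sigma_{e^\tau}$ form the flow of $\kappa/\kappa'$, which is thus a solution.

\medskip
The operators in \eqref{system} generate a left ideal of $\MM(X)[\partial_z]$, which is non-zero by Claim~2. By the Euclidean algorithm it has a monic generator $\LL$. At every point of $X$, the operator $\LL$ and the system have the same holomorphic solutions. By Claim~3 the order of $\LL$ is positive.

Let $\phi\in\Phi$. Choose $z\in X$ such that $\phi'(z)\ne0$ and $\LL$ has holomorphic coefficients at $z$ and at $\phi(z)$. Conjugation by $\phi$ takes flows of symmetries to flows of symmetries. By Claim~1, $\phi^*\LL$ and $\LL$ have the same solutions near $z$. So they agree near $z$, and hence along $X$.
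\end{proof}

\subsection{The index and the proof of the Key Lemma}
Let $\LL$ be as in Lemma~\ref{operator}. We say that $y\in X$ has \emph{index} $n$ if $\gamma^*\LL$ has holomorphic coefficients at $0$ for some germ $\gamma:(\C,0)\to(\C,y)$ of local degree $n$. Any two such germs differ by a change of coordinate in the source, so we may take $\gamma(\zeta)=y+\zeta^n$. Every point where the coefficients of $\LL$ are holomorphic has index $1$.

\begin{Lemma}\label{index}
A point has at most one index. If $z$ has index $n$ and $\phi\in\Phi$, then $\phi(z)$ has index $n\deg_z\phi$.
\end{Lemma}
\begin{proof}
Suppose that $y$ has index $n$. In a slit neighborhood of $y$, the solutions of $\LL$ are given by $Y(y+\zeta^n)=n\zeta^{n-1}Z(\zeta)$, where $Z$ solves $\gamma^*\LL$. Every such $Z$ is holomorphic at $0$. Since the order is positive, some $Z$ has $Z(0)\ne0$. Thus all solutions are $O(|z-y|^{1-1/n})$, and one of them has exactly this order. This determines $n$. The second claim follows from $(\phi\circ\gamma)^*\LL=\gamma^*\phi^*\LL=\gamma^*\LL$.
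\end{proof}

\begin{proof}[Proof of the Key Lemma]
Take $X=K$, and let $E$ be the span of the vectors $\m(F^k)$, $k\ge0$. By assumption $E$ is proper for suitable $s$ and $D$. By \eqref{pull} we have $F^*E\subset E$. Some iterate of $F$ has a repelling fixed point in $K$. So Lemma~\ref{operator} provides $\LL$ with $F^*\LL=\LL$.

Let $P$ be a polynomial hybrid equivalent to $F$, and let $d$ be its degree. Let $\Sigma$ be the set of points of $K$ which have no index. It is finite, and $F^{-1}(\Sigma)\subset\Sigma$ by Lemma~\ref{index}.

{\bf Case 1.} $\Sigma\neq\emptyset$. Then some point of $\C$ has a finite backward orbit under $P$. Hence $P$ is conjugate to $z^d$.

{\bf Case 2.} $\Sigma=\emptyset$. Transfer the index to the filled Julia set of $P$ by the conjugacy, and extend it by $1$ to the rest of the plane, where $P$ has no critical point. We obtain a function $\nu:\C\to\mathbb N$, equal to $1$ outside a finite set, such that
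\[
\nu(P(z))=\nu(z)\deg_zP.
\]
For every $y$ this gives
\[
\sum_{P(z)=y}\Big(1-\frac1{\nu(z)}\Big)=d\Big(1-\frac1{\nu(y)}\Big)-\big(d-\#P^{-1}(y)\big).
\]
Summing over $y$, we see that $S=\sum_z(1-1/\nu(z))$ satisfies $S=dS-(d-1)$. So $S=1$. Therefore $\nu=2$ at two points, which we may take to be $\pm1$, and $\nu=1$ elsewhere.

It follows that all the critical points of $P$ are simple, and that $1-P^2$ has double zeros at these points and simple zeros at $\pm1$. Comparing leading coefficients, we get $(1-z^2)P'^2=d^2(1-P^2)$. Hence $P=\pm\cos(d\arccos z)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $k$ be the period and $\mu$ the multiplier. The Poincar\'e function $L$ is a non-constant germ at $0$ with $L(0)\in K$ and $F^{kj}(L(z))=L(\mu^jz)$ for all $j\ge0$. Suppose that $L$ is differentially algebraic. By Lemma~\ref{class}, applied with $\Theta=L$, the iterates of $F^k$ form a coherent family along $K$. By the Key Lemma, $F^k$ is exceptional.

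Let $P$ be a polynomial hybrid equivalent to $F$. Hybrid equivalent polynomials with connected Julia sets are affinely conjugate \cite{DH}. So the Julia set of $P^k$, which is that of $P$, is a round circle or a segment. The only polynomials with such a Julia set are, up to conjugacy, the powers and $\pm$ the Chebyshev polynomials. Thus $F$ is exceptional, a contradiction.
\end{proof}

\section{Towers of polynomial-like maps}
In this section we prove Theorem~B. We show first that an equation for the base of a tower passes to all its small fractional iterates.

\subsection{Towers and fractional iterates}
\begin{definition}
A \emph{tower} is a sequence of polynomial-like maps $F_n:U_n\to V_n$, $n\ge0$, with connected filled Julia sets $K_n$, such that
\begin{enumerate}
\item the degrees of the $F_n$ are bounded, and $\operatorname{mod}(V_n\setminus\overline{U_n})$ is bounded away from $0$;
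\item $K_n\subset K_{n+1}$, and $F_n=F_{n+1}^{q_n}$ near $K_n$ for some integer $q_n\ge2$;
\item $\diam K_n\to\infty$.
\end{enumerate}
\end{definition}

Put $p_0=1$, $p_{n+1}=q_np_n$, and $\T=\{j/p_n\mid j,n\ge0\}$. For $t\in\T$ define
\[
T_t=F_n^{\,tp_n}\quad\text{near }K_n,
\]
where $n$ is so large that $tp_n$ is an integer. By (2) these definitions are compatible. So $T_t$ is holomorphic along every $K_n$, and
\[
T_0=\id,\qquad T_{1/p_n}=F_n,\qquad T_t\circ T_{t'}=T_{t+t'}.
\]
In particular $T_1$ is the analytic continuation of $F_0$ along every $K_n$. After a translation, we assume that $0$ is a repelling periodic point of $F_0$. It is then a repelling periodic point of every $F_n$.

We need the following compactness theorem \cite[Theorem~5.8]{Mc1}. Consider a sequence of polynomial-like maps of degree $e$ with moduli bounded below, whose filled Julia sets are connected, contain $0$ and have diameter $1$. Then a subsequence converges, in the Carath\'eodory topology, to a polynomial-like map of degree $e$ whose filled Julia set is connected and contains $0$.

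\begin{Lemma}\label{small}
Suppose that $F_0\in\DD$. Then there is a non-constant polynomial $\Theta$ with $\Theta(0)=0$ such that $T_t\circ\Theta\in\DD$ for every $t\in\T$ with $t\le1/2$.
\end{Lemma}
\begin{proof}
Let $r_n=\diam K_n$ and $G_n(z)=F_n(r_nz)/r_n$. We pass to subsequences freely. Thus we may assume that the $G_n$ have the same degree $e$ and converge to a polynomial-like map $G:U\to V$.

{\bf Step 1.} \emph{There is $l$ such that $G^{-l}(0)$ has at least $e$ points.} Otherwise $G$ is hybrid equivalent to $z^e$ and $0$ is its superattracting fixed point. Then, for large $n$, the map $G_n$ contracts a fixed disk around $0$ into itself. This is impossible, because $0$ is a repelling periodic point of $G_n$.

{\bf Step 2.} \emph{There are a point $a\in G^{-l}(0)$, a disk $\Delta$ centered at $a$, and univalent maps $\psi_{n,k}$ on $\Delta$ such that $G_n^k\circ\psi_{n,k}=\id$ for all $k\ge0$.} Choose $e$ disjoint disks, compactly contained in $V$ and centered at points of $G^{-l}(0)$. They lie in the range of $G_n$ for large $n$. The map $G_n$ has at most $e-1$ critical values. So among any $e$ disjoint topological disks in its range, one contains no critical value. The preimage of that disk consists again of $e$ disjoint topological disks in the range, each mapped conformally. Repeating this, we obtain the maps $\psi_{n,k}$. Along a subsequence, the disk selected first does not depend on $n$.

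{\bf Step 3.} \emph{Construction of $\Theta$.} By Hurwitz's theorem there are $w_n\to a$ with $G_n^l(w_n)=0$. Since $r_n\to\infty$ and $G^l$ is not constant, there are $\rho_n>0$, $\rho_n\to0$, such that
\[
\Theta_n(z)=r_nG_n^l(w_n+\rho_nz)
\]
satisfies $\max_{|z|\le1}|\Theta_n|=1$. On a fixed disk around $0$ we can write $G_n^l(w_n+\zeta)=P_n(\zeta)H_n(\zeta)$, where the $P_n$ are monic polynomials of a fixed degree and the $H_n$ converge to a function without zeros. Hence $\Theta_n=(1+o(1))Q_n$ on compact sets, where the $Q_n$ are polynomials of bounded degree with $Q_n(0)=0$ and $\max_{|z|\le1}|Q_n|\to1$. So a subsequence of $\Theta_n$ converges to a non-constant polynomial $\Theta$ with $\Theta(0)=0$.

{\bf Step 4.} Fix $t\in\T$ with $t\le1/2$. For large $n$, the number $k=(1-t)p_n-l$ is a non-negative integer. Put
\[
\Psi_n(z)=r_n\psi_{n,k}(w_n+\rho_nz).
\]
The point $\Psi_n(0)$ is an iterated preimage of $0$ under $F_n$, so it lies in $K_n$. Near $0$ we have $F_n^{k+l}\circ\Psi_n=\Theta_n$, and therefore
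\begin{equation}\label{identity}
T_1\circ\Psi_n=T_t\circ\Theta_n.
\end{equation}
The map $\Psi_n$ is univalent on a disk around $0$ whose radius tends to infinity. By Koebe's theorem,
\[
\chi_n=\frac{\Psi_n-\Psi_n(0)}{\Psi_n'(0)}\longrightarrow\id
\]
uniformly on compact sets.

Since $K_n$ is connected, the germ of $T_1$ at $\Psi_n(0)$ is an analytic continuation of $F_0$, so it belongs to $\DD$. By \eqref{identity}, the germ of $T_t\circ\Theta_n\circ\chi_n^{-1}$ at $0$ is the composition of this germ with an affine map. Hence it belongs to $\DD$ as well. The functions $T_t\circ\Theta_n\circ\chi_n^{-1}$ are holomorphic on a fixed disk around $0$ and converge there to $T_t\circ\Theta$. We conclude by Lemma~\ref{class}(2).
\end{proof}

\subsection{From small times to all times}
\begin{Lemma}\label{all}
If $F_0$ is differentially algebraic, then for every large $N$ the iterates of $F_N$ form a coherent family along $K_N$.
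\end{Lemma}
\begin{proof}
By Lemmas~\ref{class} and \ref{small}, the family $\{T_t\mid t\in\T,\ t\le1/2\}$ is coherent. Fix $s$ and $D$ for which this holds. For $0<\varepsilon\le1/2$, let $r(\varepsilon)$ be the dimension of the span of the vectors $\m(T_t)$, $t\le\varepsilon$. It can be computed near $0$, so it is the same over all the fields $\MM(K_N)$.

The function $r(\varepsilon)$ is non-decreasing and takes integer values less than $M$. So it is equal to a constant $r$ on some interval $(0,2\varepsilon_0]$. Choose $t_1=0$ and $t_2,\dots,t_r\le\varepsilon_0$ such that the vectors $\m(T_{t_i})$ are independent.

Let $N$ satisfy $1/p_N\le\varepsilon_0$, and let $E$ be the span of these vectors over $\MM(K_N)$. Then $E$ contains $\m(T_t)$ for all $t\le2\varepsilon_0$. In particular
\[
F_N^*\m(T_{t_i})=\m(T_{t_i+1/p_N})\in E.
\]
By \eqref{pull}, $F_N^*E\subset E$. Since $\m(\id)\in E$, the proper subspace $E$ contains $\m(F_N^k)$ for every $k\ge0$.
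\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $F_0$ is differentially algebraic. By Lemma~\ref{all} and the Key Lemma, $F_N$ is exceptional for every large $N$. Fix such an $N$ with $\diam K_N>\diam K_0$.

The Julia set $J(F_0)$ is the closure of the repelling periodic points of $F_0$, so it is contained in $J(F_N)$. It is connected, has more than one point, and is invariant under $F_N^{p_N}$. But $J(F_N)$ is a topological circle or arc, and every subarc of it is mapped onto $J(F_N)$ by all high iterates of $F_N$. Hence $J(F_0)=J(F_N)$, which contradicts the choice of $N$.
\end{proof}

\section{The full renormalization horseshoe}
In this section we check that the maps in Theorem~A are bases of towers. Let $\mathcal A$ be one of the horseshoes in part (1). We use the following properties, proved in \cite{AL} for unimodal maps and in \cite[proofs of Theorems~B and C]{Wa} for multimodal maps of type $\bf N$.
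\begin{itemize}
\item Every $f\in\mathcal A$ has a backward orbit $f_0=f,f_{-1},f_{-2},\dots$ in $\mathcal A$.
\item The maps $f_{-n}$ extend to polynomial-like maps of a fixed degree, with connected Julia sets and with moduli bounded below. The germ of $f_{-n}$ is affinely conjugate to a polynomial-like renormalization of $f_{-n-1}$.
\item By the real bounds, the length of the periodic interval of $f_{-n}$ which corresponds to $f$ tends to $0$ as $n\to\infty$.
\end{itemize}

\begin{proof}[Proof of Theorem A]
(1) Conjugate each $f_{-n}$ by an affine map so that its $n$-th renormalization, before rescaling, is exactly $f$. Call the resulting map $F_n$. The second property gives conditions (1) and (2) in the definition of a tower. The filled Julia set of $f_{-n}$ contains its dynamical interval, so the third property gives condition (3). Now Theorem~B applies.

(2) Put $F_n(z)=\lambda^{-n}g(\lambda^nz)$. These maps are affinely conjugate to $g$, and $K_n=\lambda^{-n}K$. The functional equation says that $F_n=F_{n+1}^p$ near $K_n$. So they form a tower, and Theorem~B applies again.
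\end{proof}

\begin{Rm}
The past has to be infinite. The renormalizations of an infinitely renormalizable polynomial are polynomials, and they have arbitrarily long finite pasts. On the other hand, the future of $F_0$ plays no role in Theorem~B. For example, its critical point may be periodic.
\end{Rm}

\section{Critical circle maps}
In this section we prove Theorem~D. Here the dynamics has no real periodic point, and the scaling symmetry takes its place in Lemma~\ref{operator}. We write $\HH$ for the upper half-plane.

\subsection{Periodic commuting pairs}
We refer to \cite{dFdM,Ya} for background and for the existence of the pairs considered here. A \emph{critical commuting pair} of odd order $d\ge3$ consists of increasing analytic maps $\eta$ on $[0,\xi(0)]$ and $\xi$ on $[\eta(0),0]$ which commute near $0$. It is in the \emph{Epstein class} if each of the two maps has the form $h(z^d)$, where $h$ is a diffeomorphism and $h^{-1}$ extends univalently to $\C\setminus(\R\setminus J)$ for an open interval $J$ containing the range of the map.

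The pair is \emph{periodic} if its rotation number is irrational and some pair of first return maps equals $(\eta(\alpha z)/\alpha,\xi(\alpha z)/\alpha)$ with $\alpha>1$. (We double the period if necessary.) Put
\[
\eta_n(z)=\alpha^n\eta(\alpha^{-n}z),\qquad \xi_n(z)=\alpha^n\xi(\alpha^{-n}z).
\]
Then $(\eta_n,\xi_n)$ is a pair of first return maps for $(\eta_{n+1},\xi_{n+1})$. The structure in the next lemma is known as a cascade (see \cite{Li}). We include the short argument.

\begin{Lemma}\label{cascade}
There are a dense subgroup of $\R$ with non-negative part $\T$, a number $\mu>1$, and increasing real-analytic homeomorphisms $T_t:\R\to\R$, $t\in\T$, with the following properties.
\begin{enumerate}
\item $T_0=\id$, $T_t\circ T_{t'}=T_{t+t'}$ and $\alpha T_t(z/\alpha)=T_{t/\mu}(z)$.
\item Each $\eta_n$ and $\xi_n$ is the restriction of some $T_t$, where $t>0$ tends to $0$ as $n\to\infty$.
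\item If $t>0$, then $T_t(0)\ne0$ and $T_t'(0)=0$.
\item For each $t$ there is $\varepsilon>0$ such that $T_t^{-1}|_{(0,\varepsilon)}$ continues to a univalent map $\HH\to\HH$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The pair $(\eta_n,\xi_n)$ defines an exchange $f_n$ of two subintervals of $I_n=[\eta_n(0),\xi_n(0))$. By Yoccoz's theorem \cite{Yo}, $f_n$ is conjugate to a rotation. Normalizing the invariant measures compatibly, we obtain a homeomorphism $H:\R\to\R$ which conjugates all the $\eta_n$ and $\xi_n$ to translations. The two translation numbers of level $n$ generate a group $\Gamma$ of rank two.

The generators of level $n$ are expressed through those of level $n+1$ by a fixed primitive non-negative matrix in $SL_2(\mathbb Z)$. Hence $\Gamma$ does not depend on $n$. Let $\mu$ be the leading eigenvalue of this matrix. The positive eigenvector defines a homomorphism $t:\Gamma\to\R$ which is positive on all the generators and is divided by $\mu$ from each level to the next. It is injective, since the eigenvector has irrational slope. By the Perron--Frobenius theorem, every $\gamma$ with $t(\gamma)>0$ is a non-negative integer combination of the generators of level $n$, for all large $n$. Define
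\[
T_{t(\gamma)}=H^{-1}\circ(H+\gamma).
\]
Then (1), (2) and the first half of (3) hold.

Let $t=t(\gamma)>0$ and $x\in\R$. Take $n$ so large that $x$ and $T_t(x)$ are interior to $I_n$, and that $\gamma$ is a sum of $j$ generators of level $n$. The numbers $H(f_n^j(x))$ and $H(x)+\gamma$ both lie in $H(I_n)$, and they differ by a multiple of its length. So $T_t=f_n^j$ near $x$.

If the orbit of $x$ meets $0$ during these $j$ steps, then the compositions used on the two sides of $x$ differ only by interchanging $\eta_n\circ\xi_n$ and $\xi_n\circ\eta_n$. Hence $T_t$ is analytic. It has a critical point at $0$ because its first factor does.

Finally, on a small interval $(0,\varepsilon)$ the map $T_t^{-1}$ is a composition of inverse branches of $\eta_n$ and $\xi_n$. By the Epstein condition, each of them continues to a univalent map $\HH\to\HH$. This proves (4).
\end{proof}

\subsection{The proof of Theorem D}
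\begin{Lemma}\label{circle}
If $T_{t_0}\in\DD$ for some $t_0>0$, then $T_t\in\DD$ for every $t\in\T$ with $t<t_0$.
\end{Lemma}
\begin{proof}
For large $n$ we can write $T_{t_0}=T_t\circ\eta_n\circ T_{t'}$ with $t'\in\T$. Let $\beta:\HH\to\HH$ be the continuation of $T_{t'}^{-1}$ given by Lemma~\ref{cascade}(4), and let $\omega=e^{2\pi i/d}$.

Since $\eta_n$ is a function of $z^d$, the map $G=T_t\circ\eta_n$ is holomorphic near $[0,\xi_n(0)]\cup\omega[0,\xi_n(0)]$, and $G(\omega z)=G(z)$ there. We have $T_{t_0}=G\circ\beta^{-1}$ near $\beta(x)$ for small $x>0$. Let $x$ move along a small circular arc in $\HH$ to the ray $\omega\R_+$, and then outwards along this ray. We see that the germ of $G\circ\beta^{-1}$ at any point of $\beta(\omega(0,\xi_n(0)])$ is an analytic continuation of $T_{t_0}$. So it belongs to $\DD$.

The point $0$ is interior to the range of $\eta$, and $\eta^{-1}(0)>0$. So there is $c>0$ such that $\eta_n^{-1}$ is univalent on $\{|z|<c\alpha^n\}$ and takes values in the sector $|\arg z|<\pi/d$. Multiplication by $\omega$ maps this sector into $\HH$, since $d\ge3$. Thus
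\[
\Psi_n=\beta\circ(\omega\,\eta_n^{-1})
\]
is univalent on $\{|z|<c\alpha^n\}$, and $G\circ\beta^{-1}\circ\Psi_n=T_t$ near $0$. Put $\chi_n=(\Psi_n-\Psi_n(0))/\Psi_n'(0)$. Then $T_t\circ\chi_n^{-1}\in\DD$, and $\chi_n\to\id$ by Koebe's theorem. Hence $T_t\in\DD$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Suppose that $\eta$ or $\xi$ is differentially algebraic. Then $T_{t_0}\in\DD$ for some $t_0>0$ and some class $\DD$. By Lemmas~\ref{circle} and \ref{class}, the family
\[
\mathcal F_\varepsilon=\{cT_t\mid c\in\C\setminus\{0\},\ t\in\T,\ t\le\varepsilon\}
\]
is coherent along $\R$ for $\varepsilon=t_0/2$. Fix $s$ and $D$ for which this holds.

As in Lemma~\ref{all}, the span $E$ of the vectors $\m(u)$, $u\in\mathcal F_\varepsilon$, is the same for all $\varepsilon$ in some interval $(0,2\varepsilon_0]$. Fix $\delta\in\T$ with $0<\delta\le\varepsilon_0$, and put $S(z)=z/\alpha$. By Lemma~\ref{cascade}(1),
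\[
\mathcal F_{\varepsilon_0}\circ T_\delta\subset\mathcal F_{2\varepsilon_0}\qquad\text{and}\qquad\mathcal F_{\varepsilon_0}\circ S\subset\mathcal F_{\varepsilon_0}.
\]
Hence $T_\delta^*E\subset E$ and $S^*E\subset E$. The map $S$ has an attracting fixed point with non-zero multiplier. So Lemma~\ref{operator} gives an operator $\LL$, meromorphic along $\R$, which is invariant under $S$ and $T_\delta$.

The real poles of the coefficients of $\LL$ form a discrete closed set which is invariant under $S$. So $0$ is the only possible one, and every $x\ne0$ has index $1$. Choose $t\in\T$ with $0<t<\delta$, and let $x=T_t^{-1}(0)$. By Lemma~\ref{cascade}(3), both $x$ and $T_\delta(x)=T_{\delta-t}(0)$ are non-zero, and $x$ is a critical point of $T_\delta=T_{\delta-t}\circ T_t$. This contradicts Lemma~\ref{index}.
\end{proof}

\end{document}
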